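\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\title{Convexity of Gaussian Signal Design\\and the Strong Simplex Conjecture}
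\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let \(n\ge2\) signals of average energy at most \(E\) be used in white Gaussian
noise, and let \(P_i\) be the probability that a decoder recovers the \(i\)-th
one. We prove
\[
 \frac1n\sum_{i=1}^n\sqrt{\log\frac1{P_i}}\ \ge\ \sqrt{\log\frac1{p_n(E)}},
\]
where \(p_n(E)\) is the success probability of the regular simplex of energy
\(E\). No other signal set attains equality. Hence the simplex uniquely
minimizes the maximal error probability, for every \(n\) and every
signal-to-noise ratio. The Strong Simplex Conjecture, which Steiner disproved
for the average error, is thus true for the maximal error. For the average
error we locate the transition. The simplex is the unique optimum when its
error probability is below \((1-o(1))\sqrt{2/(\log n\log\log n)}\), and it is
not optimal above \(1+o(1)\) times this square root. Both results come from a
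convexity theorem: the achievable pairs of squared distances and values
\(\sqrt{\log(1/P_i)}\) form a convex set.
\end{abstract}

\smallskip
{\small\noindent\textbf{AI disclosure.} An AI system produced the arguments
and the text. The proofs use no computer calculations and have not been
formalized.\par}

\section{Introduction}\label{sec:intro}

In 1950 Rice recorded a remark of Shannon on the best arrangement of \(n\)
signals in white Gaussian noise when bandwidth is unlimited \cite{Rice}. The
expected answer was the regular simplex, in two forms \cite{Massey}. The Weak
Simplex Conjecture compares it with signal sets in which every signal has the
same energy. Mulgund proved this in 2026 \cite{MulA,MulB}. The Strong Simplex
Conjecture constrains only the average energy, so the designer may also decide
how the energy is shared.

Steiner disproved the strong form in 1994 \cite{Steiner}. For \(n\ge7\) and
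small energy, two antipodal signals together with \(n-2\) signals at the origin
have a smaller average error probability than the simplex. He also showed that
the simplex is optimal for two surrogate criteria, the minimum distance and the
union bound. His example gives up on almost all of the messages, and it
operates where decoding usually fails. It leaves two questions about the actual
error probability. Is the simplex optimal when every message must be protected?
Is it optimal on average when communication is reliable, and how reliable must
communication be? We answer both.

\subsection{The main results}

A \emph{signal set} is a list of fixed vectors \(v_1,\ldots,v_n\in\R^N\), where
\(n\ge2\) and \(N\) is arbitrary. Its \emph{average energy} is
\(n^{-1}\sum_i|v_i|^2\). Write \(\gamma_N\) and \(\varphi_N\) for the standard
Gaussian measure and density on \(\R^N\), and \(\Phi\) for the standard normal
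distribution function. A \emph{decoder} is a list of measurable functions
\(\psi_i\ge0\) with \(\sum_i\psi_i\le1\); it may randomize and it may abstain.
Its success probabilities are
\[
 P_i=\int\psi_i(x)\,\varphi_N(x-v_i)\,dx .
\]
The \emph{maximal error} is \(1-\min_iP_i\), and the \emph{average error} is
\(1-n^{-1}\sum_iP_i\).

By the \emph{simplex of energy \(E\)} we mean the \(n\) vertices of a regular
simplex centered at the origin with \(|v_i|^2=E\). It is congruent to the
orthogonal set \(\lambda e_1,\ldots,\lambda e_n\) with \(\lambda^2=nE/(n-1)\).
So maximum-likelihood decoding recovers each of its signals with probability
\begin{equation}\label{eq:pn}
 p_n(E)=\E\,\Phi(\lambda+Z)^{n-1},\qquad Z\sim\gamma_1 .
\end{equation}
This is strictly increasing in \(E\). Logarithms are natural.

\begin{theorem}\label{thm:main}
Let \(n\ge2\) and \(E>0\). For every signal set of average energy at most
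\(E\) and every decoder,
\begin{equation}\label{eq:main}
 \frac1n\sum_{i=1}^n\sqrt{\log\frac1{P_i}}\ \ge\ \sqrt{\log\frac1{p_n(E)}} .
\end{equation}
Consequently
\begin{equation}\label{eq:maxerror}
 \min_iP_i\ \le\ (P_1\cdots P_n)^{1/n}\ \le\ p_n(E).
\end{equation}
If equality holds in \eqref{eq:main}, and in particular if
\(\min_iP_i=p_n(E)\), then the signals form the simplex of energy \(E\).
\end{theorem}

Here \eqref{eq:maxerror} follows from \eqref{eq:main} by the Cauchy--Schwarz
inequality. For \(0<\eps<1-1/n\), the least average energy needed to send one
of \(n\) messages with maximal error \(\eps\) is therefore exactly
\(p_n^{-1}(1-\eps)\).

The square roots in \eqref{eq:main} make it strong enough to treat the average
error, which is the criterion of the original conjecture.

\begin{theorem}\label{thm:average}
Let \(n\ge2\) and \(E>0\), and put \(\eps=1-p_n(E)\) and
\(\ell=\log(1/\eps)\).
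\begin{enumerate}
\item[(a)] Suppose that \(\ell\ge3\) and
\begin{equation}\label{eq:condition}
 \eps\sqrt{\ell\log n}+5\eps\ell\le1 .
\end{equation}
Then the simplex of energy \(E\) is the unique signal set minimizing the
average error among those of average energy at most \(E\).
\item[(b)] Fix \(\beta\in(0,1)\), let \(n\) be sufficiently large in terms of
\(\beta\), and put
\[
 \eps_n^*=\sqrt{\frac2{\log n\,\log\log n}} .
\]
The simplex is the unique minimizer if \(\eps\le(1-\beta)\eps_n^*\), and it is
not a minimizer if \(\eps\ge(1+\beta)\eps_n^*\).
\end{enumerate}
\end{theorem}

For example, \eqref{eq:condition} holds whenever \(\eps\le10^{-2}\) and
\(n\le2^{1800}\). In that range the Strong Simplex Conjecture is true as
originally stated.

Both theorems rest on one structural fact. Let \(\cD_n\) be the convex cone of
squared distance matrices \(D=(|v_i-v_j|^2)_{i,j}\). Let \(\cA_n\) be the set
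of pairs \((D,r)\in\cD_n\times[0,\infty)^n\) such that a signal set with
squared distances \(D\) has a decoder with
\[
 P_i\ge e^{-r_i^2/2}\qquad(1\le i\le n).
\]

\begin{theorem}\label{thm:convex}
For every \(n\ge2\), the set \(\cA_n\) is convex.
\end{theorem}

Concretely, suppose that signal sets \((v_i^0)\) and \((v_i^1)\) achieve
\(r^0\) and \(r^1\). Then the concatenated signals
\((\sqrt{1-t}\,v_i^0,\sqrt t\,v_i^1)\) achieve \((1-t)r^0+tr^1\).

\subsection{Relation to the equal-energy comparisons}

For signals of equal energy, the optimal average success probability is an
exponential moment of the maximum of standard Gaussian variables
\cite{Bal}. Mulgund showed that the simplex makes this maximum stochastically
largest, first after smoothing \cite{MulA} and then without it \cite{MulB}.
Su, Yang, Xu, and I independently found the equality cases for decoding
\cite{SYXI}. Jin, Li, Tan, and Wang have since proved the stronger comparison
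for unions of equal spherical caps \cite{JLTW}.

All of these results bound the energy of each signal separately. Steiner's
example shows that their conclusion about the average error cannot survive
under an average constraint. Our proofs do not use them. Conversely, our
theorems do not recover the Weak Simplex Conjecture at low signal-to-noise
ratio. From \cite{MulB} we take the plan of varying the Gram matrix and
expressing the variation through nonnegative pair weights. That paper uses
first-order conditions at an optimizer. We prove a second-order inequality at
every affinely independent configuration.

The analytic tools have a longer history. Lemma~\ref{lem:bochner} is a real
\(L^2\) estimate in the style of H\"ormander \cite{Hor}, and its algebraic step
is a Hodge--Riemann inequality for two-forms. Kolesnikov and Milman derived
concavity of measures from Bochner--Reilly identities \cite{KM}. Milman and Xu
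brought such identities to partitions in their proof that standard bubbles are
stable \cite{MX}, and a Reilly identity also appears in recent work on the
multi-bubble conjecture \cite{MB}. The idea of gaining concavity from the
remainder in Bochner's formula is found in \cite{KL}. Our bound on that
remainder, Lemma~\ref{lem:transport}, combines Caffarelli's contraction theorem
\cite{Caf} with the transport proof of Talagrand's inequality \cite{Tal,Cor}.
Aishwarya and Rotem use the contraction theorem for a related purpose
\cite{AR}.

\subsection{The difficulty and the idea}

Averaging \(D\) over all relabelings produces a regular simplex and does not
increase the energy. So any concavity of performance in \(D\) proves that the
simplex is optimal. By Steiner's example, the average success probability is
not concave in \(D\). We must let the decoder shift its preferences among the
messages as \(D\) moves, and we must measure performance on a different scale.

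Move the signals so that \(D\) is affine in a parameter \(t\), and decode by
maximizing \(w_i\varphi_N(x-v_i)\), with weights \(w_i\) that also depend on
\(t\). Write \(P_i=e^{-r_i^2/2}\). Our main estimate gives
\begin{equation}\label{eq:idea}
 \sum_iw_iP_i\,r_i\,r_i''\ \ge\ 0
\end{equation}
along every such path. The coefficients \(w_iP_ir_i\) form the normal vector to
the boundary of the achievable region in the variables \(r\). Thus
\eqref{eq:idea} is the infinitesimal form of Theorem~\ref{thm:convex}. Its
proof has three parts.

\emph{Second variation.} The second derivative of \(\sum_iw_iP_i\) compares an
\(L^2\) norm with a Dirichlet form. Each has a part on the decoding cells and a
part on the walls between them. The underlying density
\(f=\max_iw_i\varphi_N(x-v_i)\) is not log-concave, so the usual Poincar\'e
inequality is not available.

\emph{Decomposition of vector fields.} We split a vector field into a field
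\(X\) and the weighted divergence of an antisymmetric matrix field, whose cost
is concentrated on the walls. For the cheapest splitting, the unfavorable terms
in Bochner's formula combine into a square.

\emph{Convexity of the cells.} What remains is a Sobolev norm on each cell. A
transport argument bounds it from below in terms of the Gaussian measure of the
cell. This is the step that produces the scale \(\sqrt{\log(1/P_i)}\).

\subsection{Organization}

Section~\ref{sec:reduction} deduces Theorems~\ref{thm:main}
and~\ref{thm:convex} from a quantitative form of \eqref{eq:idea},
Proposition~\ref{prop:key}. Sections~\ref{sec:derivatives},
\ref{sec:bochner}, and~\ref{sec:bound} carry out the three parts of its proof.
Section~\ref{sec:consequences} proves Theorem~\ref{thm:average} and treats
other design constraints. Section~\ref{sec:open} lists two questions that we
could not settle.

\section{Reduction to a second-derivative bound}\label{sec:reduction}

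We begin with the standard dual description of the achievable region. For
\(w\in[0,\infty)^n\) put
\[
 \Psi(D,w)=\int\max_i\,w_i\varphi_N(x-v_i)\,dx .
\]
The integral is unchanged by isometries and by adding unused coordinates, so it
depends on the signals only through \(D\). The Gram matrix of the vectors
\(v_i-v_n\) is
\[
 \Gamma(D)=\tfrac12(D_{in}+D_{jn}-D_{ij})_{1\le i,j\le n-1}.
\]
We can always realize \(D\) in \(\R^{n-1}\) by
\begin{equation}\label{eq:realize}
 v_i=\Gamma(D)^{1/2}e_i\quad(i<n),\qquad v_n=0 .
\end{equation}
In particular \(\Psi\) is continuous. We call \(D\) \emph{nondegenerate} if
\(\Gamma(D)\) is positive definite, that is, if the signals are affinely
independent.

\begin{lemma}\label{lem:dual}
A pair \((D,r)\in\cD_n\times[0,\infty)^n\) lies in \(\cA_n\) if and only if
\begin{equation}\label{eq:dual}
 \sum_iw_ie^{-r_i^2/2}\le\Psi(D,w)\qquad\text{for every }w\in[0,\infty)^n .
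\end{equation}
In that case every realization of \(D\) has a suitable decoder. The set
\(\cA_n\) is closed.
\end{lemma}

\begin{proof}
Fix a realization. The decoders form a convex weak-\(*\) compact set, so their
success vectors form a compact convex subset of \([0,1]^n\). Since abstention
is allowed, this subset is stable under decreasing coordinates within
\([0,1]^n\). The largest value of \(\sum_iw_iP_i\) is \(\Psi(D,w)\).
Separation gives \eqref{eq:dual}, which is a closed condition.
\end{proof}

From now until the end of Section~\ref{sec:bound} we work in dimension
\(N=n-1\). Given affinely independent signals and weights
\(w_i=e^{\theta_i}\), define
\[
 f_i(x)=w_i\varphi_N(x-v_i),\qquad f=\max_if_i,\qquad
 K_i=\{x:f_i(x)>f_j(x)\text{ for all }j\ne i\}.
\]
The \emph{cell} \(K_i\) is a translate of an open simplicial cone. For every
\(j\ne i\) it shares a facet \(W_{ij}\), which we call a \emph{wall}, with
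\(K_j\). Integrals over walls are taken with respect to \((N-1)\)-dimensional
Hausdorff measure. Put
\begin{equation}\label{eq:data}
 d_{ij}=|v_i-v_j|,\qquad \nu_{ij}=\frac{v_j-v_i}{d_{ij}},\qquad
 q_{ij}=\frac1{d_{ij}}\int_{W_{ij}}f>0 .
\end{equation}
Then \(\nu_{ij}\) is the outer normal of \(K_i\) on \(W_{ij}\). For the decoder
that outputs \(i\) on \(K_i\), write
\begin{equation}\label{eq:masses}
 P_i=\gamma_N(K_i-v_i)=e^{-r_i^2/2},\quad r_i>0,\qquad
 m_i=w_iP_i=\int_{K_i}f .
\end{equation}

\begin{proposition}\label{prop:key}
Let affinely independent signals \(v_i(t)\) and positive weights \(w_i(t)\)
depend smoothly on \(t\). Suppose that every \(d_{ij}(t)^2\) is affine in
\(t\). Then
\begin{equation}\label{eq:key}
 \sum_im_i\,r_i\,r_i''\ \ge\ \sum_{i<j}q_{ij}\,(d_{ij}')^2 .
\end{equation}
\end{proposition}

The proof ends in Section~\ref{sec:end}. To integrate \eqref{eq:key} we need
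two elementary facts from Lemma~\ref{lem:derivatives}. The \(P_i\) are smooth
functions of \((v,\theta)\), and their derivatives in \(\theta\) satisfy
\begin{equation}\label{eq:laplacian}
 w_i\sum_j\frac{\partial P_i}{\partial\theta_j}\,b_j
 =\sum_{j\ne i}q_{ij}(b_i-b_j)\qquad(b\in\R^n).
\end{equation}
Below, \(\one\) is the all-ones vector.

\begin{lemma}\label{lem:segment}
Let \((D^0,r^0),(D^1,r^1)\in\cA_n\) with \(D^0,D^1\) nondegenerate, and put
\((D^t,r^t)=(1-t)(D^0,r^0)+t(D^1,r^1)\). Then \((D^t,r^t)\in\cA_n\) for
\(0<t<1\). If \(D^0\ne D^1\), then \((D^t,r^t-c\one)\in\cA_n\) for some
\(c=c(t)>0\).
\end{lemma}

\begin{proof}
Every \(D^t\) is nondegenerate, and \eqref{eq:realize} gives a smooth path of
signals. For \(0\le t\le1\) define
\[
 s(t)=\min\{s\in\R:(D^t,r^t+s\one)\in\cA_n\}.
\]
The minimum exists: the set is closed and bounded below, and random guessing
shows that it contains all large \(s\). Put \(\rho=r^t+s(t)\one\) and
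\(\pi_i=e^{-\rho_i^2/2}>0\). A decoder with \(P_i=1\) has \(P_j=0\) for
\(j\ne i\), so every \(\rho_i\) is positive.

Some \(w\ge0\) with \(\sum_iw_i=1\) satisfies \(\sum_iw_i\pi_i=\Psi(D^t,w)\).
Otherwise compactness and \eqref{eq:dual} would allow a smaller \(s\). A
decoder with \(P_i\ge\pi_i\) therefore attains \(\Psi(D^t,w)\), so almost
everywhere it outputs a maximizer of \(w_i\varphi_N(x-v_i)\). Since each
\(\pi_i>0\), each \(w_i>0\). After rescaling \(w\), we obtain a solution
\((\theta,s(t))\) of
\begin{equation}\label{eq:implicit}
 P_i(v(t),\theta)=e^{-(r_i^t+s)^2/2}\quad(1\le i\le n),\qquad
 \sum_i\theta_i=0 .
\end{equation}
Conversely, a solution with all \(r_i^t+s>0\) gives equality in
\eqref{eq:dual}, so it has \(s=s(t)\).

By \eqref{eq:laplacian}, a kernel vector \((b,\sigma)\) of the linearization of
\eqref{eq:implicit} in \((\theta,s)\) satisfies
\[
 \sum_{j\ne i}q_{ij}(b_i-b_j)+m_i\rho_i\sigma=0,\qquad\sum_ib_i=0 .
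\]
Summing over \(i\) gives \(\sigma=0\), and then \(b=0\) because all
\(q_{ij}>0\). By the implicit function theorem, \(s(t)\) is smooth and is
locally realized by a smooth path \(\theta(t)\). Along this path
\(\rho_i''=s''\), so Proposition~\ref{prop:key} gives
\[
 s''(t)\sum_im_i\rho_i\ge\sum_{i<j}q_{ij}(d_{ij}')^2 .
\]
Thus \(s\) is convex, and strictly convex if \(D^0\ne D^1\). Both claims follow
from \(s(0),s(1)\le0\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex} from Proposition~\ref{prop:key}]
Let \(D^\circ\) have zero diagonal and all other entries equal to one. If
\((D,r)\in\cA_n\) and \(\tau>0\), then \((D+\tau D^\circ,r)\in\cA_n\). Indeed,
we may append \(\sqrt{\tau/2}\,e_i\) to the \(i\)-th signal and let the decoder
ignore the new coordinates. The matrix \(D+\tau D^\circ\) is nondegenerate.
Modify two points of \(\cA_n\) in this way, apply Lemma~\ref{lem:segment}, and
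let \(\tau\downarrow0\) using closedness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that every \(P_i>0\). Put \(r_i=\sqrt{2\log(1/P_i)}\), so that
\((D,r)\in\cA_n\). By Theorem~\ref{thm:convex}, its average
\((\bar D,\bar r\one)\) over all relabelings also lies in \(\cA_n\). Let
\(\bar v\) be the centroid of the signals, and put
\[
 E'=\frac1n\sum_i|v_i-\bar v|^2\le E-|\bar v|^2 .
\]
The off-diagonal entries of \(\bar D\) equal \(2nE'/(n-1)\), so \(\bar D\)
belongs to the simplex of energy \(E'\). Taking \(w=\one\) in \eqref{eq:dual}
gives
\begin{equation}\label{eq:symmetrized}
 e^{-\bar r^2/2}\le p_n(E')\le p_n(E),
\end{equation}
which is \eqref{eq:main}.

Suppose that equality holds. Then \(E'=E\) and \(\bar v=0\). If
\(D\ne\bar D\), apply Lemma~\ref{lem:segment} to \((\bar D,\bar r\one)\) and
\(\frac12(D+\bar D,\,r+\bar r\one)\), whose matrices are distinct and
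nondegenerate. We obtain a point of \(\cA_n\) whose average over relabelings is
\((\bar D,(\bar r-c)\one)\) with \(c>0\). This contradicts
\eqref{eq:symmetrized} for that point. Hence \(D=\bar D\).
\end{proof}

\section{Derivatives of the decoding probabilities}\label{sec:derivatives}

Both the cells and the walls contribute to the derivatives, so we place them in
one Hilbert space,
\[
 \cH=L^2(\R^N,f)\oplus\bigoplus_{i<j}L^2(W_{ij},f/d_{ij}).
\]
For a list \(u=(u_1,\ldots,u_n)\) of affine functions, let \(\cJ u\in\cH\) be
equal to \(u_i\) on \(K_i\) and to \(u_i-u_j\) on \(W_{ij}\). We regard a vector
in \(\R^n\) as a list of constant functions. Along a smooth path of signals and
weights, put
\begin{equation}\label{eq:u}
 h_i=v_i',\qquad u_i(x)=\partial_t\log f_i(x)=\theta_i'+\ip{h_i}{x-v_i}.
\end{equation}

\begin{lemma}\label{lem:derivatives}
The masses \(m_i\) are smooth functions of \((v,\theta)\), and
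\begin{equation}\label{eq:first}
 m_i'=\ip{\cJ u}{\cJ e_i}_\cH .
\end{equation}
In particular \eqref{eq:laplacian} holds. If every \(d_{ij}^2\) is affine in
\(t\), then
\begin{equation}\label{eq:second}
 \sum_im_i''=\sum_im_i\theta_i''+\norm{\cJ u}_\cH^2
 -\sum_im_i|h_i|^2-\sum_{i<j}q_{ij}|h_i-h_j|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The cell \(K_i\) is the image of a fixed orthant under an invertible affine map
that depends smoothly on \((v,\theta)\). Together with Gaussian decay, this
gives smoothness and justifies differentiation of integrals over \(K_i\).

The function \(\log(f_i/f_j)\) has gradient \(-d_{ij}\nu_{ij}\) and
\(t\)-derivative \(u_i-u_j\). So \(W_{ij}\) moves in the direction \(\nu_{ij}\)
with speed \((u_i-u_j)/d_{ij}\), and
\[
 m_i'=\int_{K_i}u_if+\sum_{j\ne i}\frac1{d_{ij}}\int_{W_{ij}}(u_i-u_j)f .
\]
This is \eqref{eq:first}. The case \(h_1=\cdots=h_n=0\) gives
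\eqref{eq:laplacian}.

The wall terms cancel in the sum over \(i\), so
\(\sum_im_i'=\sum_i\int_{K_i}u_if_i\). Differentiating once more,
\[
 \sum_im_i''=\norm{\cJ u}_\cH^2
 +\sum_i\int_{K_i}\bigl(\theta_i''-|h_i|^2+\ip{v_i''}{x-v_i}\bigr)f .
\]
The divergence theorem gives
\(\int_{K_i}(x-v_i)f=\sum_{j\ne i}q_{ij}(v_i-v_j)\). So the terms containing
\(v_i''\) sum to \(\sum_{i<j}q_{ij}\ip{v_i''-v_j''}{v_i-v_j}\). Since
\((d_{ij}^2)''=0\), the last inner product equals \(-|h_i-h_j|^2\).
\end{proof}

We will estimate \(\norm{\cJ u}_\cH\) by testing against vector fields. For a
vector field \(\xi\), write \(\delta\xi=f^{-1}\dv(f\xi)\), so that
\[
 \delta\xi=\dv\xi-\ip{x-v_i}{\xi}\quad\text{on }K_i .
\]
For \(\xi\in C_c^\infty(\R^N;\R^N)\), let \(\cB\xi\in\cH\) be equal to
\(\delta\xi\) on the cells and to \(-d_{ij}\ip{\xi}{\nu_{ij}}\) on \(W_{ij}\).

\begin{lemma}\label{lem:range}
For every list \(u\) of affine functions,
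\begin{equation}\label{eq:pairing}
 \ip{\cB\xi}{\cJ u}_\cH=-\sum_i\int_{K_i}\ip{\xi}{\nabla u_i}f .
\end{equation}
The closure of the range of \(\cB\) is the orthogonal complement of
\(\{\cJ a:a\in\R^n\}\).
\end{lemma}

\begin{proof}
Integrate by parts on each cell. The boundary terms cancel the wall part of the
inner product, which proves \eqref{eq:pairing}. In particular each \(\cJ a\) is
orthogonal to the range.

Conversely, take an element of \(\cH\) orthogonal to the range. Testing with
\(\xi\) supported in the connected open set \(K_i\) shows that it equals a
constant \(a_i\) there. After we subtract \(\cJ a\), only wall components
remain. Testing near the relative interior of each wall shows that they vanish.
\end{proof}

\section{A Bochner inequality for Hessian weights}\label{sec:bochner}

Our density has the form \(f=e^{F-|x|^2/2}\), with \(F\) convex and piecewise
affine. In this section we treat a smooth \(F\). Assume that its Hessian
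\(g=\nabla^2F\) satisfies \(cI\preceq g\preceq CI\) for some \(c,C>0\), and put
\[
 d\mu=e^{F-|x|^2/2}\,dx,\qquad\delta_l=\partial_l+\partial_lF-x_l .
\]
Then \(-\delta_l\) is the adjoint of \(\partial_l\) in \(L^2(\mu)\). The
\(\delta_l\) commute with one another, and
\begin{equation}\label{eq:commutator}
 \partial_l\delta_a=\delta_a\partial_l-(I-g)_{la}.
\end{equation}
Repeated indices are summed. For a vector field \(X\) and a matrix field \(A\),
write
\[
 \delta X=\delta_lX_l,\qquad(\nabla X)_{bl}=\partial_lX_b,\qquad
 (\delta A)_b=\delta_lA_{bl}.
\]
Matrices carry the Hilbert--Schmidt norm and inner product. We use repeatedly
that \(\partial_lg_{bc}\) is symmetric in all three indices. In particular,
contracting two of them with an antisymmetric matrix gives zero.

\begin{lemma}\label{lem:algebra}
Let \(A\) be a smooth antisymmetric matrix field. Suppose that \(B=gA+Ag\) is
closed, meaning
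\(\partial_aB_{bl}+\partial_bB_{la}+\partial_lB_{ab}=0\) for all \(a,b,l\).
Then, at every point,
\[
 Q:=g_{bc}\,\partial_aA_{bl}\,\partial_lA_{ca}\ge0 .
\]
\end{lemma}

\begin{proof}
The terms of \(\partial_aB_{bl}\) in which \(g\) is differentiated are
\((\partial_ag_{bc})A_{cl}-(\partial_lg_{ac})A_{cb}\). They cancel in the cyclic
sum. Fix a point, and rotate coordinates so that \(g\) is diagonal there, with
entries \(g_b>0\). Then
\(Q=\sum_{a,b,l}g_b\,\partial_aA_{bl}\,\partial_lA_{ba}\). The terms with
\(b\in\{a,l\}\) vanish, and those with \(a=l\) are nonnegative.

Group the remaining terms by the set \(\{a,b,l\}\), and consider
\(\{1,2,3\}\). Put \(y_1=\partial_1A_{23}\), \(y_2=\partial_2A_{31}\),
\(y_3=\partial_3A_{12}\), and
\[
 p(s)=g_1(s+y_2)(s+y_3)+g_2(s+y_3)(s+y_1)+g_3(s+y_1)(s+y_2).
\]
The group contributes \(-2p(0)\) to \(Q\). Closedness says that
\[
 p'(0)=(g_2+g_3)y_1+(g_3+g_1)y_2+(g_1+g_2)y_3=0,
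\]
so the convex quadratic \(p\) is least at \(0\). If \(y\) is the median of
\(y_1,y_2,y_3\), then \(p(-y)\le0\). Hence \(p(0)\le0\).
\end{proof}

\begin{lemma}\label{lem:bochner}
For every \(\xi\in C_c^\infty(\R^N;\R^N)\) there are a smooth vector field
\(X\) and a smooth antisymmetric matrix field \(A\) such that
\(\xi=X+\delta A\), \(\delta X=\delta\xi\), and
\begin{equation}\label{eq:bochner}
 \int\Bigl(|X|^2+\tr(AgA^\top)+|\nabla X+Ag|^2\Bigr)d\mu
 \le\int\Bigl((\delta\xi)^2+\ip{g\xi}{\xi}\Bigr)d\mu .
\end{equation}
\end{lemma}

\begin{proof}
Consider the Hilbert space of antisymmetric \(A\in L^2(\mu)\) whose
distributional \(\delta A\) lies in \(L^2(\mu)\). On this space the functional
\[
 \int\bigl(|\xi-\delta A|^2+\tr(AgA^\top)\bigr)\,d\mu
\]
is continuous, convex, and coercive. Let \(A\) minimize it, and put
\(X=\xi-\delta A\). Antisymmetry gives \(\delta\delta A=0\), so
\(\delta X=\delta\xi\). The Euler--Lagrange equation says that the distribution
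\[
 S=\nabla X+Ag
\]
is symmetric. Equivalently, \(gA+Ag=(\nabla X)^\top-\nabla X\). In particular
\(gA+Ag\) is closed.

\emph{Smoothness.} The pair \((X,A)\) solves a linear first-order system with
smooth coefficients and smooth right side:
\[
 \begin{gathered}
 \delta X=\delta\xi,\qquad\nabla X-(\nabla X)^\top+gA+Ag=0,\\
 \delta A+X=\xi,\qquad d(gA+Ag)=0 .
 \end{gathered}
\]
Its principal symbol is injective at every covector \(\zeta\ne0\). Indeed,
\(\ip\zeta X=0\) and \(\zeta\wedge X=0\) force \(X=0\). If
\(\zeta\wedge(gA+Ag)=0\), then \(gA+Ag=\zeta y^\top-y\zeta^\top\) for some
\(y\). If also \(A\zeta=0\), then \(2\tr(AgA^\top)=\ip{gA+Ag}{A}=0\), so
\(A=0\). By interior elliptic regularity, \(X\) and \(A\) are smooth.

\emph{Integration by parts.} Let \(\chi\in C_c^\infty\) satisfy
\(0\le\chi\le1\) and equal one on \(B(0,R)\), with first and second derivatives
\(O(1/R)\). Put \(k=\tr(A^\top gAg)=-\tr(AgAg)\). We claim that, as
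\(R\to\infty\),
\begin{align}
 \int\chi\,(\delta X)^2d\mu
 &=\int\chi\bigl(|X|^2-\ip{gX}{X}+\tr(\nabla X\,\nabla X)\bigr)d\mu+o(1),
 \label{eq:ibp1}\\
 \int\chi\,\ip{gX}{\delta A}\,d\mu
 &=-\int\chi\,\ip{\nabla X}{gA}\,d\mu+o(1),\label{eq:ibp2}\\
 \int\chi\,\ip{g\,\delta A}{\delta A}\,d\mu
 &=\int\chi\bigl(\tr(AgA^\top)-k+Q\bigr)d\mu+o(1).\label{eq:ibp3}
\end{align}
For any smooth field \(Y\in L^2(\mu)\), one integration by parts and
\(A_{bl}\partial_lg_{bc}=0\) give
\[
 \int\chi\,\ip{gY}{\delta A}\,d\mu
 =-\int\chi\,A_{bl}\,g_{bc}\,\partial_lY_c\,d\mu+O(1/R).
\]
Taking \(Y=X\) proves \eqref{eq:ibp2}. For \(Y=\delta A\), the commutator
\eqref{eq:commutator} gives
\(\partial_lY_c=\delta_a\partial_lA_{ca}-(I-g)_{la}A_{ca}\). The second summand
contributes \(\tr(AgA^\top)-k\). Integrate the first by parts in \(x_a\). Since
\(\partial_ag_{bc}\,\partial_lA_{ca}=0\), the result is \(\int\chi Q\,d\mu\)
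plus
\[
 \int\partial_a\chi\,A_{bl}\,g_{bc}\,\partial_lA_{ca}\,d\mu
 =-\int g_{bc}A_{ca}
 \bigl(A_{bl}\,\partial_l\partial_a\chi+(\delta A)_b\,\partial_a\chi\bigr)d\mu
 =O(1/R).
\]
This proves \eqref{eq:ibp3}. The same two integrations by parts prove
\eqref{eq:ibp1}. There the error is
\(-\int\bigl(2\,\delta X\ip{X}{\nabla\chi}+\ip{\nabla^2\chi\,X}{X}\bigr)d\mu\).
These error estimates use only that \(g\) is bounded and that
\(X,A,\delta X,\delta A\in L^2(\mu)\).

\emph{Completing the square.} Substitute \(\nabla X=S-Ag\). Since \(S\) is
symmetric,
\[
 \tr(\nabla X\,\nabla X)=|S|^2-2\tr(SAg)-k,\qquad
 \ip{\nabla X}{gA}=-\tr(SAg)-k .
\]
Add \eqref{eq:ibp1}, twice \eqref{eq:ibp2}, \eqref{eq:ibp3}, and
\(\int\chi\ip{gX}{X}d\mu\). All terms containing \(k\) or \(\tr(SAg)\) cancel,
leaving
\[
 \int\chi\bigl((\delta\xi)^2+\ip{g\xi}{\xi}\bigr)d\mu
 =\int\chi\bigl(|X|^2+\tr(AgA^\top)+|S|^2+Q\bigr)d\mu+o(1).
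\]
By Lemma~\ref{lem:algebra}, \(Q\ge0\). Fatou's lemma now gives
\eqref{eq:bochner}.
\end{proof}

\section{The second-derivative bound}\label{sec:bound}

We return to the piecewise affine \(F\). Inside a cell its Hessian vanishes, so
the left side of \eqref{eq:bochner} will control a Sobolev norm there. We first
bound this norm from below.

\subsection{The mean divergence on a convex set}

We use the following form of Caffarelli's theorem \cite[Theorem~11]{Caf}; see
also \cite{Cor}. Let \(K\subset\R^N\) be convex with nonempty interior, and let
\(\gamma_K\) be \(\gamma_N\) conditioned on \(K\). Then the Brenier map \(T\)
from \(\gamma_N\) to \(\gamma_K\), which is the gradient of a convex function,
is \(1\)-Lipschitz.

\begin{lemma}\label{lem:transport}
Let \(K\subset\R^N\) be open and convex, with \(\gamma_N(K)=e^{-r^2/2}\). If a
vector field \(Y\) on \(K\) and its weak derivative lie in \(L^2(\gamma_K)\),
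then
\begin{equation}\label{eq:transport}
 \Bigl(\int\bigl(\dv Y-\ip xY\bigr)\,d\gamma_K\Bigr)^2
 \le r^2\int\bigl(|Y|^2+|\nabla Y|^2\bigr)\,d\gamma_K .
\end{equation}
\end{lemma}

\begin{proof}
Both sides are continuous in the Sobolev norm. Since \(K\) is convex,
truncation, dilation about an interior point, and mollification allow us to
assume \(Y\in C_c^\infty(\R^N;\R^N)\).

Almost everywhere, \(\nabla T\) is symmetric with eigenvalues
\(\tau_l\in(0,1]\), and the change of variables formula gives
\[
 \frac{r^2}2=\frac{|T|^2-|x|^2}2-\log\det\nabla T .
\]
Integrate against \(\gamma_N\), and use
\(\int\ip{x}{T-x}\,d\gamma_N=\int\tr(\nabla T-I)\,d\gamma_N\). Since
\(\tau-1-\log\tau\ge(1-\tau)^2/2\) on \((0,1]\),
\[
 r^2=\int\Bigl(|x-T|^2+2\sum_l(\tau_l-1-\log\tau_l)\Bigr)d\gamma_N
 \ge\int\bigl(|x-T|^2+|I-\nabla T|^2\bigr)d\gamma_N .
\]
Gaussian integration by parts for the Lipschitz field \(Y\circ T\) gives
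\[
 \int\ip{x}{Y(T)}\,d\gamma_N=\int\ip{(\nabla Y)(T)}{\nabla T}\,d\gamma_N .
\]
Therefore
\[
 \int\bigl(\dv Y-\ip xY\bigr)d\gamma_K
 =\int\Bigl(\ip{Y(T)}{x-T}+\ip{(\nabla Y)(T)}{I-\nabla T}\Bigr)d\gamma_N .
\]
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{Passing to the decoding partition}

\begin{lemma}\label{lem:partition}
Let \(h_1,\ldots,h_n\in\R^N\), and put
\[
 L=\sum_im_i|h_i|^2
 +\sum_{i<j}q_{ij}\bigl(|h_i-h_j|^2-\ip{h_i-h_j}{\nu_{ij}}^2\bigr).
\]
For every \(\xi\in C_c^\infty(\R^N;\R^N)\),
\begin{equation}\label{eq:partition}
 \sum_i\frac1{m_ir_i^2}
 \Bigl(\int_{K_i}\bigl(\delta\xi-\ip{h_i}{x-v_i}\bigr)f\Bigr)^2
 \le\norm{\cB\xi}_\cH^2+2\sum_i\int_{K_i}\ip{\xi}{h_i}f+L .
\end{equation}
\end{lemma}

\begin{proof}
Write \(f=e^{F-|x|^2/2}\). Then \(\nabla F=v_i\) on \(K_i\). The distributional
Hessian of \(F\) is the sum over \(i<j\) of \(d_{ij}\nu_{ij}\nu_{ij}^\top\)
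times the surface measure on \(W_{ij}\). For \(0<\tau<1/2\), let
\(\omega_\tau\) be a smooth even probability density supported in
\(B(0,\tau)\), and put
\[
 F_\tau=F*\omega_\tau+\frac\tau2|x|^2\ \ge\ F .
\]
Apply Lemma~\ref{lem:bochner} to \(F_\tau\) and \(\xi\). Denote the resulting
objects by \(g_\tau,\mu_\tau,\delta^\tau,X_\tau,A_\tau\).

By affine independence there are a matrix \(H\) and a vector \(h_0\) with
\(h_i=Hv_i+h_0\) for every \(i\). Put
\[
 V_\tau=H\nabla F_\tau+h_0,\qquad Y_\tau=X_\tau+V_\tau .
\]
Fix a bounded continuous function \(c\) on \(\R^N\), and write \(H_c=H-cI\). We
have \(\nabla V_\tau=Hg_\tau\) and \(\tr(A_\tau g_\tau)=0\). Integration by
parts, with the cutoffs used before, gives
\[
 \begin{split}
 -2\int\ip{\delta^\tau A_\tau}{V_\tau}\,d\mu_\tau
 &=2\int\tr(A_\tau g_\tau H_c^\top)\,d\mu_\tau\\
 &\le\int\bigl(\tr(A_\tau g_\tau A_\tau^\top)
 +\tr(H_cg_\tau H_c^\top)\bigr)d\mu_\tau .
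 \end{split}
\]
Expand \(|Y_\tau|^2\), substitute \(X_\tau=\xi-\delta^\tau A_\tau\) in the cross
term, and apply \eqref{eq:bochner}. We obtain
\begin{multline}\label{eq:smoothed}
 \int\bigl(|Y_\tau|^2+|\nabla X_\tau+A_\tau g_\tau|^2\bigr)d\mu_\tau\\
 \le\int\Bigl((\delta^\tau\xi)^2+\ip{g_\tau\xi}{\xi}+2\ip{\xi}{V_\tau}
 +|V_\tau|^2+\tr(H_cg_\tau H_c^\top)\Bigr)d\mu_\tau .
\end{multline}

Let \(\tau\downarrow0\). The densities of \(\mu_\tau\) converge to \(f\) locally
uniformly and have a common Gaussian bound. The gradients \(\nabla F_\tau\)
converge almost everywhere and are \(O(1+|x|)\). The measures \(g_\tau\,dx\)
converge weakly to \(\nabla^2F\) and have uniformly bounded mass on unit balls.
So the right side of \eqref{eq:smoothed} tends to
\begin{equation}\label{eq:limit}
 \norm{\cB\xi}_\cH^2+2\sum_i\int_{K_i}\ip{\xi}{h_i}f+\sum_im_i|h_i|^2
 +\sum_{i<j}d_{ij}\int_{W_{ij}}|H\nu_{ij}-c\,\nu_{ij}|^2f .
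\end{equation}
For the same reasons, \eqref{eq:bochner} shows that
\(\int\tr(A_\tau g_\tau A_\tau^\top)\,d\mu_\tau\) stays bounded.

On a fixed compact subset of \(K_i\), we have \(F_\tau=F+\tau|x|^2/2\) and
\(g_\tau=\tau I\) for small \(\tau\). There \(\sqrt\tau A_\tau\) is bounded in
\(L^2\), so
\[
 \nabla Y_\tau-(\nabla X_\tau+A_\tau g_\tau)=\tau H-\tau A_\tau\longrightarrow0
 \quad\text{in }L^2 .
\]
Along a subsequence, \(Y_\tau\) therefore converges weakly in
\(H^1_{\mathrm{loc}}(K_i)\), for every \(i\), to a field \(Y\). By lower
semicontinuity, \(\sum_i\int_{K_i}(|Y|^2+|\nabla Y|^2)f\) is at most
\eqref{eq:limit}. The identity \(\delta^\tau X_\tau=\delta^\tau\xi\) passes to
the limit inside each cell and gives
\[
 \dv Y-\ip{x-v_i}{Y}=\delta\xi-\ip{h_i}{x-v_i}\quad\text{on }K_i .
\]
Apply Lemma~\ref{lem:transport} to each convex set \(K_i-v_i\), whose Gaussian
measure is \(e^{-r_i^2/2}\). It shows that the left side of
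\eqref{eq:partition} is at most \eqref{eq:limit}.

It remains to choose \(c\). Distinct walls overlap in sets of surface measure
zero. So we can let \(c\) converge, in \(L^2\) of the walls with weight \(f\),
to the function equal to \(\ip{H\nu_{ij}}{\nu_{ij}}\) on \(W_{ij}\). Since
\(H\nu_{ij}=(h_j-h_i)/d_{ij}\), the last two sums in \eqref{eq:limit} together
tend to \(L\).
\end{proof}

\subsection{Proof of the bound}\label{sec:end}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Use the notation \eqref{eq:u}, and put
\[
 \alpha_i=\frac{m_i'}{m_i}=\theta_i'-r_ir_i' .
\]
Let \(\sigma\in\cH\) be equal to \(u_i-\alpha_i\) on \(K_i\) and to \(u_i-u_j\)
on \(W_{ij}\). By \eqref{eq:first},
\(\ip{\sigma}{\cJ e_i}_\cH=m_i'-\alpha_im_i=0\). So Lemma~\ref{lem:range} gives
a sequence of fields \(\xi\) with \(\cB\xi\to\sigma\).

We pass to the limit in \eqref{eq:partition}. On \(K_i\) we have
\(\sigma-\ip{h_i}{x-v_i}=r_ir_i'\), so the left side tends to
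\(\sum_im_i(r_i')^2\). By \eqref{eq:pairing}, the right side equals
\(\norm{\cB\xi-\cJ u}_\cH^2-\norm{\cJ u}_\cH^2+L\). Hence
\[
 \sum_im_i(r_i')^2\le\sum_im_i\alpha_i^2-\norm{\cJ u}_\cH^2+L .
\]
Since \(d_{ij}'=\ip{h_j-h_i}{\nu_{ij}}\), formula \eqref{eq:second} turns this
into
\[
 \sum_im_i''\le\sum_im_i\bigl(\alpha_i^2+\theta_i''-(r_i')^2\bigr)
 -\sum_{i<j}q_{ij}(d_{ij}')^2 .
\]
On the other hand, \(m_i=e^{\theta_i-r_i^2/2}\) gives
\(m_i''=m_i\bigl(\alpha_i^2+\theta_i''-(r_i')^2-r_ir_i''\bigr)\). Comparing the
two proves \eqref{eq:key}.
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:convex} are now proved.

\section{Consequences}\label{sec:consequences}

We first show that a signal set can beat the simplex on average only by nearly
abandoning a message. We then decide when abandoning messages pays. The device
of sending nothing for some messages is Steiner's \cite{Steiner}. It also
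explains the failure of the strong converse under an average power constraint
\cite{Pol}.

\subsection{Codes that abandon no message}

\begin{corollary}\label{cor:abandon}
Suppose that \(p_n(E)=e^{-s^2/2}\) with \(0<s<1\). If a signal set has average
energy at most \(E\) and a decoder satisfies \(P_i\ge e^{-1/(2s^2)}\) for every
\(i\), then \(n^{-1}\sum_iP_i\le p_n(E)\). Equality forces the simplex of
energy \(E\).
\end{corollary}

\begin{proof}
We claim that
\begin{equation}\label{eq:tangent}
 e^{-r^2/2}\le e^{-s^2/2}\bigl(1-s(r-s)\bigr)\qquad(0\le r\le1/s).
\end{equation}
The right side is the tangent line at \(s\), so the claim holds on \([0,1]\),
where \(e^{-r^2/2}\) is concave. On \([1,1/s]\) that function is convex, and it
suffices to check \(r=1/s\). There the claim reads
\(\log s^2\ge\frac12(s^2-s^{-2})\), which is \(y\ge\sinh y\) at
\(y=\log s^2<0\).

Now average \eqref{eq:tangent} over \(r_i=\sqrt{2\log(1/P_i)}\). By
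Theorem~\ref{thm:main} the mean of the \(r_i\) is at least \(s\), with equality
only for the simplex.
\end{proof}

\subsection{The transition for the average error}

Fix \(n\) and \(E\). For real \(x\ge2\) define
\[
 \mathcal E(x,\lambda)=1-\E\,\Phi(\lambda+Z)^{x-1},\qquad
 \lambda_x=\sqrt{\frac{nE}{x-1}},\qquad
 \eps_x=\mathcal E(x,\lambda_x),\qquad T(x)=x\eps_x,
\]
and put \(T(0)=T(1)=0\). For an integer \(k\ge2\), the number \(\eps_k\) is the
error probability of the simplex with \(k\) signals and total energy \(nE\).
The function \(\eps_x\) increases with \(x\), and \(\eps_n=\eps\).

The maximum of \(\lceil x\rceil-1\) standard Gaussian variables has mean at
most \(\sqrt{2\log x}\). Subtracting one more independent variable gives a
\(\sqrt2\)-Lipschitz function. Gaussian concentration therefore gives
\begin{equation}\label{eq:concentration}
 \mathcal E\bigl(x,\sqrt{2\log x}+y\bigr)\le e^{-y^2/4}\qquad(y\ge0).
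\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:average}(a)]
Write \(1-\eps=e^{-s^2/2}\) with \(0<s<1\), and put \(\eta=e^{-1/(2s^2)}\).
From \(s^2/2\le\eps/(1-\eps)\) and \(e^{-y}\le1/(ey)\) we get
\[
 \eta\le e^{1/4}e^{-1/(4\eps)}\le4e^{-3/4}\eps<2\eps .
\]
Take a signal set of average energy at most \(E\) and a decoder. Let \(k\) be
the number of messages with \(P_i\ge\eta\). If \(k=n\), then
Corollary~\ref{cor:abandon} gives the result, including uniqueness.

Suppose that \(k<n\). These \(k\) signals have total energy at most \(nE\). If
\(k\ge2\), then \(\eps_k\le\eps\), so Corollary~\ref{cor:abandon} applies to
them and bounds the sum of their success probabilities by \(k-T(k)\). For
\(k\le1\) this bound is trivial. Hence
\[
 \sum_iP_i\le k-T(k)+(n-k)\eta .
\]
The simplex attains \(n-T(n)\). So it suffices to prove
\begin{equation}\label{eq:increments}
 T(j)-T(j-1)<1-\eta\qquad(1\le j\le n).
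\end{equation}
For \(j\le2\) the left side is at most \(2\eps\), and \(4\eps<1\). For
\(j\ge3\) we bound \(T'\) on \([2,n]\).

Put \(U=\Phi(\lambda_x+Z)^{x-1}\) and \(\ell_x=\log(1/\eps_x)\). At
\((x,\lambda_x)\),
\[
 (x-1)\,\partial_x\mathcal E=\E[-U\log U]\le\E[1-U]=\eps_x,\qquad
 |\partial_\lambda\mathcal E|=\bigl|\E[Z(1-U)]\bigr|\le\eps_x\sqrt{2\ell_x}.
\]
For the last bound, Jensen's inequality with the density \((1-U)/\eps_x\) gives
\(y\,\E[Z(1-U)]/\eps_x\le y^2/2+\ell_x\) for every real \(y\). Also
\eqref{eq:concentration} gives \(\lambda_x\le\sqrt{2\log x}+2\sqrt{\ell_x}\).
Therefore
\[
 \begin{split}
 T'(x)&=\eps_x+x\,\partial_x\mathcal E
 +\frac{x\lambda_x}{2(x-1)}\,|\partial_\lambda\mathcal E|
 \le3\eps_x+\frac x{x-1}\,\eps_x\bigl(\sqrt{\ell_x\log x}+\sqrt2\,\ell_x\bigr)\\
 &\le\eps\sqrt{\ell\log n}+\eps\bigl(3+\sqrt{\ell\log2}+2\sqrt2\,\ell\bigr).
 \end{split}
\]
In the last step we used \(\sqrt{\log x}/(x-1)\le\sqrt{\log2}\), and that
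\(y\sqrt{\log(1/y)}\) and \(y\log(1/y)\) increase on \((0,1/e)\). For
\(\ell\ge3\) we have \(5+\sqrt{\ell\log2}+2\sqrt2\,\ell<5\ell\). Since
\(\eta<2\eps\), condition \eqref{eq:condition} gives \(T'(x)+\eta<1\). This
proves \eqref{eq:increments}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:average}(b)]
At \(\eps=(1-\beta)\eps_n^*\) we have \(\ell\sim\frac12\log\log n\), so the
left side of \eqref{eq:condition} tends to \(1-\beta\). That side increases
with \(\eps\) on \((0,1/e)\), so the first assertion follows from part~(a).

Now let \(\eps\ge(1+\beta)\eps_n^*\), and write \(\lambda=\lambda_n\). Spend
all the energy on a simplex with \(k\) signals, put the other signals at the
origin, and never output them. The success probabilities then sum to
\(k-T(k)\). We find \(k\) for which this exceeds \(n-T(n)\). All asymptotic
statements below are uniform in \(E\) within the case considered.

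\emph{Case \(\eps\le17/18\).} We take \(k=n-1\). Let \(M\) be the maximum of
\(n-1\) independent standard Gaussian variables, so that
\(\mathcal E(n,y)=\E\,\Phi(M-y)\). Put \(\lambda^+=\lambda+\lambda/(2n-2)\),
and note that \(\lambda_{n-1}\ge\lambda^+\). By monotonicity and the mean value
theorem,
\begin{equation}\label{eq:gain}
 T(n)-T(n-1)\ge(n-1)\bigl(\mathcal E(n,\lambda)-\mathcal E(n,\lambda^+)\bigr)
 =\frac\lambda2\,\E\,\varphi_1(M-\tilde\lambda)
\end{equation}
for some \(\tilde\lambda\in[\lambda,\lambda^+]\).

Define \(b\) by \(\Phi(-b)=1/(n-1)\), so that \(b\sim\sqrt{2\log n}\). The
inequality \(\Phi(-a-y)\le e^{-ay}\Phi(-a)\), valid for \(a,y\ge0\), gives for
large \(n\)
\[
 \PP\{|M-b|>b^{-1/2}\}\le2e^{-\sqrt b}=o(\eps_n^*).
\]
Put \(z=\lambda-b\). Since \(\eps=\E\,\Phi(M-\lambda)\) lies in
\([\eps_n^*,17/18]\), it follows that \(|z|=O(\sqrt{\log b})\). A shift of
\(z\) by \(O(b^{-1/2})\) therefore changes \(\varphi_1(z)\) and \(\Phi(-z)\)
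only by factors \(1+o(1)\). Thus
\[
 \lambda\sim b,\qquad\Phi(-z)\sim\eps,\qquad
 \E\,\varphi_1(M-\tilde\lambda)\ge(1-o(1))\,\varphi_1(z).
\]
For large \(n\) we have \((1+\beta/2)\eps_n^*\le\Phi(-z)\le0.95\). Since
\(\varphi_1(\Phi^{-1}(y))\) is concave and is asymptotic to
\(y\sqrt{2\log(1/y)}\) as \(y\downarrow0\),
\[
 \varphi_1(z)\ge(1+\beta/2-o(1))\,\eps_n^*\sqrt{\log\log n}
 =(1+\beta/2-o(1))\,\frac2b .
\]
Now \eqref{eq:gain} gives \(T(n)-T(n-1)>1\), as required.

\emph{Case \(\eps>17/18\).} We take \(k=\lceil n/9\rceil\), so that
\(\lambda_k\ge3\lambda\). For an integer \(j\ge2\) put
\[
 L_j(y)=\log\bigl(j\,\E\,\Phi(y+Z)^{j-1}\bigr).
\]
We must show \(L_k(\lambda_k)>L_n(\lambda)\). Each \(L_j\) is increasing, and it
is concave because convolution preserves log-concavity \cite{Pre}. Moreover
\(L_j(0)=0\), and \(L_j'(0)\le\sqrt{2\log j}\) because \(L_j'(0)\) is the
expected maximum of \(j\) independent standard Gaussian variables.

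Put \(\Lambda=\sqrt{2\log n}+2\). By \eqref{eq:concentration},
\(L_k(\Lambda)>\log(k/2)\ge\log(n/18)\). If \(\lambda_k\ge\Lambda\), we are
done, since \(L_n(\lambda)=\log(n(1-\eps))<\log(n/18)\). Otherwise concavity
gives, for large \(n\),
\[
 L_k(\lambda_k)\ge\frac{3\lambda}\Lambda\log\frac n{18}
 >\lambda\sqrt{2\log n}\ge L_n(\lambda).\qedhere
\]
\end{proof}

\subsection{Unequal protection and an inactive state}

Theorem~\ref{thm:convex} also applies when the messages play different roles.
Suppose that message \(i\) must be recovered with probability at least
\(\pi_i\in(0,1)\).

\begin{corollary}\label{cor:unequal}
The matrices \(D\in\cD_n\) that meet the targets \(\pi_1,\ldots,\pi_n\) form a
closed convex set. For every convex cost on \(\cD_n\), a local minimizer on
this set is a global minimizer. If a group of permutations preserves the
targets and the cost, then averaging \(D\) over the group keeps it feasible and
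does not increase the cost.
\end{corollary}

\begin{proof}
The set is the section of \(\cA_n\) at \(r_i=\sqrt{2\log(1/\pi_i)}\). Apply
Lemma~\ref{lem:dual}, Theorem~\ref{thm:convex}, and Jensen's inequality.
\end{proof}

For instance, consider identification with an inactive state, as in
\cite[Section~6.2]{MulB}. Inactivity is an extra signal \(v_0=0\), and a
false-alarm level \(\alpha\in(0,1)\) is the target \(\pi_0=1-\alpha\). The total
energy \(\sum_iD_{0i}\) is linear in \(D\). So when the active messages share
one target, the least average energy is attained by signals with equal energies
and equal pairwise correlations. This reduces the design to two parameters.

\section{Open problems}\label{sec:open}

The scale \(\sqrt{\log(1/P_i)}\) comes from Lemma~\ref{lem:transport}.
Ehrhard's inequality \cite{Ehr} suggests a sharper one.

\begin{problem}
Is the set of pairs \((D,a)\in\cD_n\times\R^n\) for which some decoder has
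\(P_i\ge\Phi(a_i)\) for every \(i\) convex?
\end{problem}

For \(n=2\) this set is \(\{a_1+a_2\le\sqrt{D_{12}}\}\), so the answer is yes.

Theorem~\ref{thm:average} does not identify the optimum above the transition,
and it locates the transition only asymptotically.

\begin{problem}
For each \(n\), determine the energies at which the simplex minimizes the
average error, and describe the minimizers at the other energies.
\end{problem}

Finally, our bounds hold in every dimension, but the simplex exists only when
\(N\ge n-1\). Averaging distance matrices raises the rank, so the method does
not determine optimal signal sets in lower dimensions, the setting of
\cite[Problem~7.2]{MulB}.

\begin{thebibliography}{JLTW26}\small
\bibitem[AR23]{AR} G.~Aishwarya and L.~Rotem.
New Brunn--Minkowski and functional inequalities via convexity of entropy.
arXiv:2311.05446, 2023.
\bibitem[Bal61]{Bal} A.~V. Balakrishnan.
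A contribution to the sphere-packing problem of communication theory.
\emph{J. Math. Anal. Appl.}, 3:485--506, 1961.
\bibitem[Caf00]{Caf} L.~A. Caffarelli.
Monotonicity properties of optimal transportation and the FKG and related
inequalities. \emph{Comm. Math. Phys.}, 214:547--563, 2000.
Erratum, 225:449--450, 2002.
\bibitem[Cor02]{Cor} D.~Cordero-Erausquin.
Some applications of mass transport to Gaussian-type inequalities.
\emph{Arch. Ration. Mech. Anal.}, 161:257--269, 2002.
\bibitem[Ehr83]{Ehr} A.~Ehrhard.
Sym\'etrisation dans l'espace de Gauss. \emph{Math. Scand.}, 53:281--301, 1983.
\bibitem[H\"or65]{Hor} L.~H\"ormander.
\(L^2\) estimates and existence theorems for the \(\bar\partial\) operator.
\emph{Acta Math.}, 113:89--152, 1965.
\bibitem[JLTW26]{JLTW} J.~Jin, J.~Li, H.~Tan, and J.~Wang.
A proof and some consequences of the spherical cap conjecture.
arXiv:2612.06442, 2026.
\bibitem[KL21]{KL} A.~V. Kolesnikov and G.~V. Livshyts.
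On the Gardner--Zvavitch conjecture: symmetry in inequalities of
Brunn--Minkowski type. \emph{Adv. Math.}, 384:107689, 2021.
\bibitem[KM18]{KM} A.~V. Kolesnikov and E.~Milman.
Poincar\'e and Brunn--Minkowski inequalities on the boundary of weighted
Riemannian manifolds. \emph{Amer. J. Math.}, 140:1147--1185, 2018.
\bibitem[Mas88]{Massey} J.~L. Massey.
Shannon Lecture. IEEE International Symposium on Information Theory, Kobe, 1988.
\bibitem[MB26]{MB} \emph{Spherical and Euclidean multi-bubble problem: critical
case}. arXiv:2612.11573, 2026.
\bibitem[Mul26a]{MulA} A.~Mulgund.
Stochastic domination of Gaussian maxima: a resolution of the Weak Simplex
Conjecture. arXiv:2607.14087, 2026.
\bibitem[Mul26b]{MulB} A.~Mulgund.
Stochastic domination of Gaussian maxima by the regular simplex.
arXiv:2609.28452, 2026.
\bibitem[MX25]{MX} E.~Milman and B.~Xu.
Standard bubbles (and other M\"obius-flat partitions) on model spaces are
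stable. arXiv:2504.11185, 2025.
\bibitem[Pol10]{Pol} Y.~Polyanskiy.
\emph{Channel coding: non-asymptotic fundamental limits}.
PhD thesis, Princeton University, 2010.
\bibitem[Pr\'e73]{Pre} A.~Pr\'ekopa.
On logarithmic concave measures and functions.
\emph{Acta Sci. Math. (Szeged)}, 34:335--343, 1973.
\bibitem[Ric50]{Rice} S.~O. Rice.
Communication in the presence of noise---probability of error for two encoding
schemes. \emph{Bell System Tech. J.}, 29:60--93, 1950.
\bibitem[Ste94]{Steiner} M.~Steiner.
The strong simplex conjecture is false.
\emph{IEEE Trans. Inform. Theory}, 40:721--731, 1994.
\bibitem[SYXI26]{SYXI} M.~Su, K.~Yang, H.~Xu, and C.-L. I.
The equality cases of the Weak Simplex Conjecture. arXiv:2608.19093, 2026.
\bibitem[Tal96]{Tal} M.~Talagrand.
Transportation cost for Gaussian and other product measures.
\emph{Geom. Funct. Anal.}, 6:587--600, 1996.
\end{thebibliography}
\end{document}
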